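\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\OC}{\mathcal{OC}}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Symp}{Symp}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{Notation}{Notation}

\title{Chains of spheres and pencils of quadrics}
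\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Smith proved that the Fukaya category of a genus $g$ surface is derived equivalent to a summand of the Fukaya category of an intersection of two quadrics in $\bP^{2g+1}$. We give a short proof, by characterising both categories in terms of a chain of $2g$ spherical objects.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Two chains}
This paper gives a new proof of the main theorem of \cite{Smith}. That theorem compares a closed surface $\Sigma_g$ of genus $g\geq 2$ with a smooth intersection of two quadrics $X=Q_0\cap Q_1\subset\bP^{2g+1}$. The proof rests on a feature which the two spaces share.
\begin{itemize}
\item $\Sigma_g$ contains a chain of $2g+1$ circles. The product of the Dehn twists in the first $2g$ of them has finite order up to isotopy.
\item $X$ degenerates to a variety with an $A_{2g+1}$-singularity, so it contains a chain of $2g+1$ Lagrangian spheres. Again the product of the first $2g$ twists has finite order.
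\end{itemize}
We shall see that these chains, together with the gradings and the rank of quantum cohomology, leave no freedom in the Fukaya category.

\subsection{The theorem}
Write $\cF(\Sigma_g)$ for the balanced Fukaya category of \cite{Seidel:genus2}, and $\cF(X;0)$ for the summand of the monotone Fukaya category belonging to the eigenvalue $0$ of quantum multiplication by $c_1(X)$. Both are $\bZ_2$-graded and defined over $\bC$. The split-closed derived category is denoted by $D^\pi$.

\begin{Theorem}[Smith]\label{Thm:Main}
For every $g\geq 2$, the $\bZ_2$-graded split-closed triangulated categories $D^\pi\cF(\Sigma_g)$ and $D^\pi\cF(X;0)$ are $\bC$-linearly equivalent.
\end{Theorem}

We deduce this from a purely algebraic statement. Chains are defined in Definition~\ref{Def:Chain}, and \emph{smooth} means homologically smooth when applied to a category.

\begin{Theorem}\label{Thm:Unique}
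Let $g\geq2$, and let $\cA$ be a $\bZ_2$-graded $A_\infty$-category whose objects form an $A_{2g}$-chain. Suppose that $\cA$ is smooth and that $\dim HH_*(\cA)\leq 2g+2$. Then equality holds, and
\[
D^\pi\cA\ \simeq\ D^\pi\MF_G(u^{4g}+u^2w^2+w^{4g}+y^2),
\]
where the group $G$ of $4g$-th roots of unity acts on $(u,w,y)$ with weights $(2g-1,1,2g)$.
\end{Theorem}

Both equivalences come from $A_\infty$-quasi-equivalences, after the operations $\mu^d$ on one side have been multiplied by $c^{d-2}$ for some $c\in\bC^*$. The original proof ends with the same rescaling \cite[Section 5.5]{Smith}, so the conclusions also agree at chain level. We do not discuss the mapping class group actions which \cite{Smith} treats in an addendum to the theorem.

\subsection{Recognising $A_\infty$-structures}
The only earlier proof of Theorem \ref{Thm:Main} known to us is Smith's. It embeds both categories in the Fukaya category of the blow-up of $\bP^{2g+1}$ along $X$. One embedding uses quilts, idempotent summands of Lagrangian correspondences, a quantum Gysin sequence and a degeneration argument for holomorphic discs. The other uses the Fukaya categories of a quadric and of two Lefschetz fibrations, computations of $\mu^2$ and $\mu^3$, and Kontsevich formality. Here we work inside $X$ and need neither embedding. We do borrow the following ideas.
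\begin{itemize}
\item (Seidel) A relation among Dehn twists gives split-generation, and finite determinacy of a function germ can identify an $A_\infty$-structure \cite{Seidel:genus2}.
\item (Smith) The rank of a Hochschild invariant can force the germ to be generic, in place of a count of polygons \cite[Section 5.5]{Smith}. The chain of spheres in $X$ also appears there, by way of Wall's work \cite{Wall}.
\item (Lekili--Perutz, Lekili--Ueda) The $A_\infty$-structures on certain trivial extension algebras are parametrised by unfoldings of a singularity \cite{LP,LU}. Proposition \ref{Prop:Normal} is a cyclically graded result of this kind, which we prove directly.
\item (Ganatra, Sanda) Smoothness of a subcategory of the Fukaya category controls its open-closed map \cite{Ganatra,Sanda}.
\end{itemize}

\subsection{Outline of proof}
The argument has four steps.
\begin{enumerate}
\item \emph{Normal form.} An $A_{2g}$-chain can be traded for a cyclic quiver with monomial relations. The Hochschild complex is then periodic, and one finds that every $A_\infty$-structure comes from a power series $W(u,w)$.
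\item \emph{Finite determinacy.} The category is smooth exactly when $W$ is reduced. The bound on $HH_*$ then determines $W$ up to coordinates and scale. This proves Theorem \ref{Thm:Unique}.
\item \emph{One more sphere.} In $X$, the last sphere of the $A_{2g+1}$-chain is split-generated by the others. It corresponds to a $2\times2$ matrix with square $W$, and the degrees of the entries force $W$ to be reduced.
\item \emph{The open-closed map.} Smoothness gives the bound on $HH_*$ for $X$, and equality in that bound gives split-generation.
\end{enumerate}

\begin{Remark}
The Floer-theoretic results we quote are Theorems \ref{Thm:Triangle}, \ref{Thm:OC} and \ref{Thm:Curve}, and Beauville's computation of $QH^*(X)$. All but Theorem \ref{Thm:OC} are also inputs to \cite{Smith}, and that one is a general fact about monotone symplectic manifolds. No higher product in $\cF(X;0)$ is computed geometrically.
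\end{Remark}

\noindent\emph{Organisation of the paper.} Section \ref{Sec:Fukaya} states the quoted results and draws two consequences. Section \ref{Sec:Algebra} is algebraic and proves Theorem \ref{Thm:Unique}. Section \ref{Sec:Quadrics} applies it to $X$.

\section{The Fukaya category}\label{Sec:Fukaya}

\begin{Notation}
Throughout, $m=2g\geq4$ and $n=m-1=\dim_\bC X$. Categories are linear over $\bC$, cohomologically unital, and graded by $\bZ_N=\bZ/N\bZ$, where $N$ is $2$ or $2n-2$. We write $\Hom^*$ for the cohomology of a morphism complex. Smoothness and $HH_*$ always refer to the underlying $\bZ_2$-graded category. Both are unchanged on passing to a split-generating subcategory.
\end{Notation}

\subsection{Floer and quantum cohomology}\label{Sec:Floer}
The manifold $X$ is simply connected and $c_1(X)=(n-1)H$, where $H$ is the hyperplane class. Its odd cohomology has rank $m$ \cite{Reid}, and its even quantum cohomology is $\bC[H]/(H^{n+1}-16H^2)$ \cite{Beauville}. So the generalised $0$-eigenspace of $c_1(X)$ satisfies
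\begin{equation}\label{Eq:QH}
\dim QH^*(X;0)\leq m+2 .
\end{equation}
A Lagrangian sphere in $X$ has minimal Maslov number $2n-2\geq4$. It therefore lies in $\cF(X;0)$, and the full subcategory of such spheres can be graded by $\bZ_{2n-2}$.

\begin{Definition}\label{Def:Chain}
Objects $L_1,\dots,L_r$ form an \emph{$A_r$-chain} if the following hold.
\begin{itemize}
\item $\Hom^*(L_i,L_i)$ has a basis consisting of the unit $e_i$ and a class $x_i$ of degree $n$.
\item $\Hom^*(L_i,L_j)$ has rank one if $|i-j|=1$, and vanishes if $|i-j|>1$.
\item If $|i-j|=1$, the composites $L_i\to L_j\to L_i$ span $\bC x_i$.
\end{itemize}
\end{Definition}

For $N=2$ the condition on the degree says only that $x_i$ is odd. A \emph{chain of spheres} is a sequence of Lagrangian spheres in which neighbours meet transversely once and other pairs are disjoint. A chain of $r\geq2$ spheres in $X$ is an $A_r$-chain. Indeed $HF^*(L_i,L_i)$ is either $H^*(S^n)$ or zero, and it cannot be zero because $L_i$ has non-zero Floer cohomology with a neighbour. The last condition is Poincar\'e duality. The same applies to balanced circles in $\Sigma_g$, with $N=2$.

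\subsection{Twisting and generation}
The algebraic twist $T_LK$ is the cone of the evaluation map $\Hom^*(L,K)\otimes L\to K$. We write $\tau_L$ for the Dehn twist.

\begin{Theorem}[Seidel]\label{Thm:Triangle}
For Lagrangian spheres $L,K\subset X$, the objects $\tau_L(K)$ and $T_LK$ are isomorphic in $D^\pi\cF(X;0)$.
\end{Theorem}

See \cite[Corollary 17.17]{Seidel:book}, and \cite[Theorem 1.4]{WW} for the monotone case.

\begin{Lemma}\label{Lem:Extra}
Let $L_1,\dots,L_m,K$ be a chain of spheres in $X$. If $\tau_{L_1}\cdots\tau_{L_m}$ has finite order in $\pi_0\Symp(X)$, then $K$ is split-generated by $L_1,\dots,L_m$ in the $\bZ_{2n-2}$-graded category.
\end{Lemma}

\begin{proof}
Let $k$ be the order and put $K'=(T_{L_1}\cdots T_{L_m})^kK$. Composing the canonical maps $Y\to T_{L_i}Y$ gives a morphism $\eta:K\to K'$ whose cone is generated by the $L_i$. Since $X$ is simply connected, symplectic isotopies are Hamiltonian. By Theorem \ref{Thm:Triangle}, $K'$ is therefore isomorphic to a shift of $K$ once gradings are reduced mod $2$. The isomorphism is homogeneous for the finer grading, because $\Hom^*(K',K)$ has rank one in each parity. So we may regard $\eta$ as a homogeneous element of $\Hom^*(K,K)$.

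The first map $K\to T_{L_m}K$ annihilates $\Hom^*(L_m,K)\neq0$, so $\eta$ is not invertible. The even part of $\Hom^*(K,K)$ is $\bC$, so $\eta^2=0$. Hence $K$ is a summand of a shift of the cone of $\eta^2$. By the octahedral axiom that cone is generated by the $L_i$.
\end{proof}

\begin{Theorem}\label{Thm:OC}
Let $\cA\subset\cF(X;0)$ be a full subcategory, with open-closed map $\OC:HH_*(\cA)\to QH^*(X;0)$.
\begin{enumerate}
\item If $\cA$ is smooth, then $\OC$ is injective.
\item If $\OC$ is surjective, then $\cA$ split-generates $\cF(X;0)$.
\end{enumerate}
\end{Theorem}

Part (1) holds because $\OC$ takes the Mukai pairing, which is non-degenerate for a smooth and proper category, to the intersection pairing up to sign. The observation is due to Ganatra, Perutz and Sheridan. For the monotone case see \cite[Section 5 and Appendix B]{Ganatra}, and compare \cite{Sanda} and \cite[Section 2]{JSmith}. Part (2) is Abouzaid's criterion \cite{Abouzaid}, in the form proved in \cite[Section 2]{Sheridan}.

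\subsection{Matrix factorisations}
Let a finite abelian group $G$ act diagonally on $\bC^r$, and let $F$ be an invariant formal power series vanishing at the origin. We write $\MF_G(F)$ for the $\bZ_2$-graded dg category of equivariant matrix factorisations of finite rank, and $\Jac$ for the local Jacobian ring.

\begin{Theorem}[Dyckerhoff, Polishchuk--Vaintrob]\label{Thm:MF}
Suppose $F$ has an isolated critical point at the origin. Then $\MF_G(F)$ is smooth, it is split-generated by the twists by characters of the Koszul factorisation of the residue field, and
\[
HH_*(\MF_G(F))\ \cong\ \bigoplus_{\zeta\in G}\Big(\Jac(F|_{\Fix\zeta})\otimes\det(\Fix\zeta)^\vee\Big)^G .
\]
\end{Theorem}

See \cite{Dyckerhoff} and \cite[Section 2.5]{PV}. An element $\zeta$ which fixes only the origin contributes one dimension.

\subsection{The Fukaya category of a curve}

\begin{Theorem}[Seidel, Efimov]\label{Thm:Curve}
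Let $g\geq2$.
\begin{enumerate}
\item A set of balanced curves with non-trivial Spin structures split-generates $\cF(\Sigma_g)$ if some non-empty product of their positive Dehn twists is isotopic to the identity.
\item $\cF(\Sigma_g)$ is Morita equivalent to $\MF_{\bZ_{2g+1}}(F)$, where
\[
F=-z_1z_2z_3+z_1^{2g+1}+z_2^{2g+1}+z_3^{2g+1}
\]
and the group acts with weights $(1,1,-2)$.
\end{enumerate}
\end{Theorem}

Part (1) is \cite[Lemma 6.5]{Seidel:genus2}. Part (2) is proved in \cite{Seidel:genus2} for $g=2$ and in \cite{Efimov} for $g\geq3$. We need only the following consequence.

\begin{Corollary}\label{Cor:Curve}
$\cF(\Sigma_g)$ is smooth, has $\dim HH_*=m+2$, and is split-generated by an $A_m$-chain.
\end{Corollary}

\begin{proof}
Apply Theorem \ref{Thm:MF}. The ring $\Jac(F)$ has basis $1$, $z_1z_2z_3$ and $z_i^k$ for $1\leq k\leq 2g$. Only the first two are invariant, and each of the $2g$ non-trivial group elements fixes only the origin. This gives the first two claims.

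Now take a chain of $2g$ circles. They are independent in homology, so we can choose the primitive defining $\cF(\Sigma_g)$ to make them all balanced. Their twists satisfy the chain relation $(\tau_1\cdots\tau_{2g})^{4g+2}=1$ \cite[Section 4.4]{FM}. With non-trivial Spin structures they therefore split-generate.
\end{proof}

\section{From a chain to a potential}\label{Sec:Algebra}

\begin{Notation}
Let $\Gamma=\frac1m\bZ/N\bZ$, a finite cyclic group containing $\bZ_N$. Grade the commutative ring $S=\bC[[u,w]]$ by $\Gamma$, with
\[
|u|=\frac nm=1-\frac1m,\qquad |w|=2-(m+1)|u|=2-m+\frac1m .
\]
The element $|u|$ generates $\Gamma$, since $n$ is prime to $mN$.
\end{Notation}

\subsection{A cyclic quiver}
Let $\Lambda$ be the path category of the quiver
\[
1\to2\to\dots\to m\to1
\]
modulo all paths of length $m+1$. The last arrow has degree $n$ and the others have degree $0$. We denote any path of length $a$ by $u^a$. If it runs from $i$ to $j$, its degree is $(a+i-j)|u|$. The next lemma is a graded form of Rickard's passage from a Brauer line to a Brauer star \cite{Rickard}.

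\begin{Lemma}\label{Lem:Star}
The triangulated category generated by an $A_m$-chain is also generated by objects $Y_1,\dots,Y_m$ whose cohomological category is $\Lambda$. The object $Y_j$ is an iterated extension of shifts of $L_1,\dots,L_j$, each taken once.
\end{Lemma}

\begin{proof}
Pass to a strictly unital minimal model. Shift the objects so that the generators $a_k:L_{k+1}\to L_k$ have degree $1$. The generators $b_k:L_k\to L_{k+1}$ are then even. Let $Y_j$ be the twisted complex $L_j\to\dots\to L_1$ with arrows $a_k$. The Maurer--Cartan equation holds because non-adjacent objects are orthogonal. There are inclusions $Y_1\subset\dots\subset Y_m$ with $Y_j/Y_{j-1}=L_j$, so the $Y_j$ generate.

The complex $\hom(Y_i,Y_j)$ has basis
\[
e_k,\ x_k\ \ (k\leq\min(i,j)),\qquad a_k\ \ (k\leq\min(i-1,j)),\qquad b_k\ \ (k\leq\min(i,j-1)).
\]
The differential kills $a_k$ and $x_k$, and sends $e_k$ to $\pm a_k\pm a_{k-1}$. Modulo the $a$'s, it sends $b_k$ to a combination of $x_k$ and $x_{k+1}$ with non-zero coefficients. In these formulae, terms absent from the basis are omitted. It follows that the cohomology has a basis consisting of the inclusion, if $i\leq j$, and of $x_1$, if $i\geq j$.

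Take as arrows the inclusions $Y_j\to Y_{j+1}$ and $x_1:Y_m\to Y_1$. By strict unitality, the paths of length at most $m$ give the basis just found, up to sign. Paths of length $m+1$ vanish for reasons of parity.
\end{proof}

Write $HH^{d,s}(\Lambda)$ for Hochschild cohomology in length $d$ and internal degree $s$.

\begin{Lemma}\label{Lem:HH}
Let $d\geq3$. Then $HH^{d,2-d}(\Lambda)=0$ unless $d=2k$ and $|u^jw^k|=2$ for some $0\leq j<m$. In that case the group is one-dimensional. It is spanned by any normalised cocycle $\nu$ such that, for $1\leq i_1,\dots,i_k\leq m$,
\begin{equation}\label{Eq:Detect}
\nu(u^{i_1},u,\dots,u^{i_k},u)=
\begin{cases}\pm u^j&\text{if }i_1=\dots=i_k=m,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
\end{Lemma}

\begin{proof}
We use the standard bimodule resolution of a truncated path algebra \cite[Section 3]{ACT}. Its $d$-th term is generated by the $m$ paths of length $\ell(d)$, where $\ell(2k)=k(m+1)$ and $\ell(2k+1)=k(m+1)+1$. A cochain of internal degree $s$ sends each of these to a multiple of the parallel path $u^j$, where
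\begin{equation}\label{Eq:Degree}
(j-\ell(d))|u|=s .
\end{equation}
Put $U=\bC^m\otimes\bC[u]/(u^{m+1})$. The cochain complex is the homogeneous piece, selected by \eqref{Eq:Degree}, of
\[
U\xrightarrow{\ (1-\varrho)u\ }U\xrightarrow{\ (1+\varrho+\dots+\varrho^m)u^m\ }U\xrightarrow{\ (1-\varrho)u\ }\cdots .
\]
Here $\varrho$ permutes the coordinates of $\bC^m$ cyclically, with a Koszul sign $(-1)^s$ on crossing the odd arrow. Thus $\varrho^m=(-1)^s$.

Decompose according to the eigenvalues $\zeta$ of $\varrho$. If $\zeta\neq1$ then also $\zeta^{m+1}\neq1$, because $m+1$ is prime to $2m$. The maps are then non-zero multiples of $u$ and $u^m$, and the complex is exact in positive degrees. The eigenvalue $1$ occurs only for even $s$, and contributes $\bC[u]/(u^m)$ in each positive even degree. For $d=2k$ and $s=2-2k$, condition \eqref{Eq:Degree} reads $|u^jw^k|=2$. This proves the claims about dimension.

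The comparison map to the bar resolution \cite{ACT} takes a normalised cocycle $\nu$ to the cochain with values
\[
\sum_{1\leq i_1,\dots,i_k\leq m}\pm\,\nu(u^{i_1},u,\dots,u^{i_k},u)\,u^{km-i_1-\dots-i_k}.
\]
Under \eqref{Eq:Detect} these values are $\pm u^j$, whereas coboundaries are divisible by $u^m$.
\end{proof}

\subsection{Fractionally graded factorisations}
A \emph{potential} will mean a homogeneous series of degree $2$ of the form
\begin{equation}\label{Eq:W}
W=u^{m+1}w+\sum_{k\geq2}c_ku^{j_k}w^k,\qquad 0\leq j_k<m .
\end{equation}
There is one coefficient $c_k\in\bC$ for each non-zero group in Lemma \ref{Lem:HH}.

Define a $\bZ_N$-graded dg category $\cM(W)$ as follows. An object is a $\Gamma$-graded free $S$-module $E$ of finite rank, with an endomorphism $\delta$ of degree $1$ such that $\delta^2=W$. Morphisms are $S$-linear maps with degree in $\bZ_N\subset\Gamma$, and the differential is
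\[
\partial\phi=\delta\phi-(-1)^{|\phi|}\phi\delta .
\]
Linearity is meant in the ordinary sense, without signs.

This category has shifts and cones. It is also split-closed. Indeed the closed degree zero endomorphisms of $E$ form a finite algebra over the degree zero part of $S$, which is a complete local ring, so idempotents lift from cohomology.

Call $E$ \emph{minimal} if $\delta\equiv0$ modulo $(u,w)$. Every object is isomorphic in cohomology to a minimal one. For if $e$ is homogeneous and $\delta e\not\equiv0$, then $e$ and $\delta e$ are part of a basis and span a contractible subobject, which we can divide out.

Write $W=wV$. For $1\leq j\leq m$ let $P_j=Se\oplus Se'$, with
\[
\delta e=we',\qquad \delta e'=Ve,\qquad |e|=-j|u| .
\]
Let $\cE_W\subset\cM(W)$ be the full subcategory on $P_1,\dots,P_m$.

\begin{Lemma}\label{Lem:Rank}
For every object $E$ we have $\bigoplus_j\Hom^*(P_j,E)\cong H(E/wE,\delta)$. If $E$ is minimal, this space has dimension at least $\frac12\operatorname{rk}E$.
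\end{Lemma}

\begin{proof}
The degrees $-j|u|$ represent the cosets of $\bZ_N$ in $\Gamma$. So $\phi\mapsto\phi(e)$ is a surjective chain map $\bigoplus_j\hom(P_j,E)\to E/wE$. An element of the kernel has $\phi(e)=w\xi$ and $\phi(e')=\xi'$, and then $(\partial\phi)(e)=w(\delta\xi\pm\xi')$. Modulo boundaries in the kernel we can make $\xi=0$, and a cycle with $\xi=0$ vanishes. So the kernel is acyclic.

Forgetting gradings, the differential $\bC[[u]]$-module $E/wE$ is a sum of blocks $(0)$ and $\left(\begin{smallmatrix}0&u^a\\0&0\end{smallmatrix}\right)$. If $E$ is minimal then $a\geq1$, and every block has non-zero cohomology.
\end{proof}

\subsection{A normal form}

\begin{Proposition}\label{Prop:Normal}
Every $\bZ_N$-graded $A_\infty$-category with cohomology $\Lambda$ is quasi-isomorphic to $\cE_W$ for some potential $W$.
\end{Proposition}

\begin{proof}
\emph{The cohomology of $\cE_W$.} On $Se\oplus Se'$ define operators $\theta:e\mapsto e'\mapsto0$ and $\theta^*:e'\mapsto e\mapsto0$, so that $\theta\theta^*+\theta^*\theta=1$ and $\delta=w\theta+V\theta^*$. The algebra $\cK=\End_S(Se\oplus Se')$ has basis $1,\theta,\theta^*,\theta^*\theta$. Declare $\theta$ and $\theta^*$ odd and $S$ even. The supercommutator with $\delta$ then makes $\cK$ the Koszul complex with $\theta^*\mapsto w$ and $\theta\mapsto V$. Its cohomology is $S/(w,V)=\bC[u]/(u^{m+1})$.

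A monomial $\kappa\in\cK$ is a morphism $P_i\to P_j$ when $|\kappa|+(i-j)|u|$ lies in $\bZ_N$. If the parity of this degree differs from the parity of $\kappa$ in $\cK$, replace $\kappa$ by $\kappa\epsilon$, where $\epsilon=\operatorname{diag}(1,-1)$. Since $\epsilon$ anticommutes with $\delta$, this identifies $\hom(P_i,P_j)$ with a sum of homogeneous pieces of $\cK$. The identification respects differentials, and respects products up to sign. Hence $H(\cE_W)=\Lambda$. The signs will play no part below.

\emph{Its minimal model.} Write the Koszul differential as $\partial_0+\sum_k c_k\partial_k$, where $\partial_0$ belongs to $u^{m+1}w$, and
\[
\partial_k\theta=u^{j_k}w^{k-1},\qquad\partial_k\theta^*=0 .
\]
Contract $(\cK,\partial_0)$ onto the span of $1,u,\dots,u^m$, using the monomial projection $\pi$ and the homotopy $h$ given by
\[
h(fw)=f\theta^*,\quad h(fw\theta)=f\theta^*\theta\quad(f\in S),\qquad h(u^{m+1+a})=u^a\theta\quad(a\geq0),
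\]
and by zero on the other monomials. Homological perturbation gives a minimal model $\mu_W$ on $\Lambda$ as a sum over planar trees. Trivalent vertices carry the product, bivalent vertices carry some $c_k\partial_k$, internal edges carry $h$, and the root carries $\pi$.

Give $u,w,\theta,\theta^*$ auxiliary degrees $0,2,-1,1$. Then $h$ has degree $-1$ and $\partial_k$ has degree $2k-1$. So a tree with $d$ leaves and bivalent vertices $\partial_{k_1},\dots,\partial_{k_r}$ contributes only if $\sum_i(2k_i-2)=d-2$. Thus $c_k$ does not occur in $\mu^d_W$ for $d<2k$, and
\begin{equation}\label{Eq:Linear}
\mu_W^{2k}=c_k\nu_k+(\text{terms depending only on }c_2,\dots,c_{k-1}),
\end{equation}
where $\nu_k$ is the sum over trees whose only bivalent vertex is $\partial_k$.

We claim that just one tree contributes to $\nu_k$. A non-zero branch with no bivalent vertex is either a leaf $u^a$, or a pair of leaves with output $h(u^au^b)=u^{a+b-m-1}\theta$, where $a+b>m$. This is because $\theta^2=0$ and $h$ kills $\bC[[u]]\theta$. So the input of $\partial_k$ is a pair, and the output is $w^{k-1}$ times a power of $u$. Follow this output towards the root. Each $h$ replaces one factor $w$ by $\theta^*$. Both $h$ and $\pi$ kill $S\theta^*+S\theta^*\theta$, so the next vertex must multiply on the left by another pair, using $\theta\theta^*=1-\theta^*\theta$. After $k-1$ such steps all $2k$ leaves are used. The resulting value is
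\[
\nu_k(u^{a_1},u^{b_1},\dots,u^{a_k},u^{b_k})=\pm u^{\,j_k+\sum_i(a_i+b_i-m-1)}
\]
if every $a_i+b_i>m$, and zero otherwise. In particular $\nu_k$ is normalised and satisfies \eqref{Eq:Detect}.

\emph{Induction.} Recall the usual obstruction theory \cite[Section 3]{Seidel:quartic}. If two minimal $A_\infty$-structures agree below order $d$, their difference in order $d$ is a Hochschild cocycle. If it is a coboundary, a formal diffeomorphism whose only non-linear term has order $d-1$ makes them agree in order $d$ too. By \eqref{Eq:Linear}, $\nu_k$ is such a difference. It is therefore a cocycle, and spans $HH^{2k,2-2k}(\Lambda)$ by Lemma \ref{Lem:HH}.

Let $\mu$ be a minimal model of the given category, and suppose it agrees with $\mu_W$ below order $d\geq3$. Either $HH^{d,2-d}(\Lambda)=0$, or $d=2k$ and we can adjust $c_k$ to make $\mu^d-\mu^d_W$ a coboundary. In both cases we can achieve agreement in order $d$. Each step leaves the earlier coefficients and lower order terms alone, so the process converges.
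\end{proof}

\subsection{Smoothness}
For the rest of Section \ref{Sec:Algebra} take $N=2$, so that $|u|=(m-1)/m$ and $|w|=1/m$. A $\Gamma$-grading is now an action of the group $G$ of Theorem \ref{Thm:Unique}, with $|y|=1$. Put
\[
R=S^G,\qquad J=R\cap(\partial W/\partial u,\ \partial W/\partial w).
\]
If $W$ is not reduced, the product of its repeated irreducible factors generates a graded principal ideal. So there is a \emph{homogeneous} non-unit $F$ with $F^2\mid W$, and $w\nmid F$ by \eqref{Eq:W}. This observation holds for either value of $N$.

\begin{Lemma}\label{Lem:Smooth}
$\cE_W$ is smooth if and only if $W$ is reduced. In that case it is Morita equivalent to $\MF_G(W+y^2)$, and $\dim HH_*(\cE_W)=m+\dim R/J$.
\end{Lemma}

\begin{proof}
Suppose $W$ is reduced, so that $W+y^2$ has an isolated critical point. We use Kn\"orrer's construction \cite{Knorrer}. Let $\sigma_1,\sigma_2$ be anticommuting odd involutions of $\bC^{1|1}$, and give the odd line $\Gamma$-degree $1$. Define a dg functor $\cM(W)\to\MF_G(W+y^2)$ by
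\[
(E,\delta)\mapsto\big(E[[y]]\otimes\bC^{1|1},\ \delta\otimes\sigma_1+y\otimes\sigma_2\big),\qquad
\phi\mapsto\phi\otimes\sigma_1^{|\phi|},
\]
where parity in the target comes from $\bC^{1|1}$ alone. In each morphism complex, the terms involving $y$ or $\sigma_2$ form a subcomplex complementary to the image. It is acyclic, since the supercommutator with $y\sigma_2$ maps the terms involving $\sigma_2$ isomorphically onto the remaining ones. So the functor is cohomologically fully faithful.

Up to shift, the $P_j$ map to all the twists of the Koszul factorisation of the ideal $(w,y)$. The cones of $u$ between these are the twists of the Koszul factorisation of the residue field. Theorem \ref{Thm:MF} now gives the Morita equivalence and smoothness.

In the formula for $HH_*$, the identity contributes $R/J$, since $G\subset SL_3(\bC)$. Each of the $m$ elements with $\zeta^m=-1$ fixes only the origin. The other non-trivial elements fix exactly the $y$-axis, and contribute nothing because $dy$ is not invariant.

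Conversely, suppose that $\cE_W$ is smooth and that $F^2\mid W$ as above. Let $E$ be the object with $\delta=\left(\begin{smallmatrix}0&F\\W/F&0\end{smallmatrix}\right)$. By Lemma \ref{Lem:Rank} it defines an $\cE_W$-module with finite-dimensional cohomology. Over a smooth category such a module is perfect. So there is an object $E'$ split-generated by the $P_j$, and a map $E'\to E$ which is an isomorphism on each $\Hom^*(P_j,-)$. Its cone vanishes by Lemma \ref{Lem:Rank}. Hence $\Hom^*(E,E)$ is finite-dimensional. But every exact endomorphism of $E$ is divisible by $F$, so the powers of $w^{2m}$ are linearly independent in $\Hom^*(E,E)$. This is a contradiction.
\end{proof}

\subsection{Finite determinacy}

\begin{Lemma}\label{Lem:Determinacy}
Every potential has $\dim R/J\geq2$. If equality holds, an equivariant automorphism of $S$ takes $W$ to $cW_*$, where $c\in\bC^*$ and
\[
W_*=u^{2m}+u^2w^2+w^{2m}.
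\]
\end{Lemma}

\begin{proof}
Put $A=u^m$, $B=uw$ and $C=w^m$, so that $AC=B^m$. The invariant monomials are the products of an even number of these. The ideal $J$ is generated by the four elements $\xi_iW$, where
\[
\xi_1=u\frac{\partial}{\partial u},\qquad\xi_2=w\frac{\partial}{\partial w},\qquad
\xi_3=w^{m-1}\frac{\partial}{\partial u},\qquad\xi_4=u^{m-1}\frac{\partial}{\partial w}.
\]
These derivations preserve $R$ and its maximal ideal $\fm$. Now consider the ideals
\begin{align*}
\fm&=(A^2,AB,B^2,BC,C^2),\\
I_B&=(A^2,AB,B^4,BC,C^2),\\
I_C&=(A^2,AB,B^2,BC,C^4).
\end{align*}
Since $m\geq4$, no monomial in any one list divides another. So each ideal needs five generators, and none of them equals $J$. In particular $\dim R/J\geq2$.

Assume that equality holds. The ideals $I_B$ and $I_C$ consist of the elements of $\fm$ with no $B^2$ term and no $C^2$ term respectively. They have colength two, so neither contains $J$. Modulo $\fm^2$, which contains $AC$, we have
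\[
W\equiv AB+\alpha B^2+\beta BC+\gamma C^2 .
\]
If $\alpha=0$, no $\xi_iW$ has a $B^2$ term and $J\subset I_B$. Hence $\alpha\neq0$. The equivariant substitution $u\mapsto u+sw^{m-1}$, $w\mapsto w+tu^{m-1}$ fixes $A$ and $C$ and sends $B$ to $B+tA+sC$, up to terms of order at least three in $A,B,C$. We can therefore complete the square, and assume that
\[
W\equiv-\tfrac1{4\alpha}A^2+\alpha B^2+\gamma'C^2 .
\]
If $\gamma'=0$, no $\xi_iW$ has a $C^2$ term and $J\subset I_C$. Hence $\gamma'\neq0$. After rescaling $u$ and $w$, and dividing $W$ by a constant $c$, we have $W\equiv W_*$ modulo $\fm^2$.

It remains to remove the higher terms. Let $J_*$ be the ideal generated by the $\xi_iW_*$. Modulo $\fm^2$ these elements are twice
\[
mA^2+B^2,\qquad mC^2+B^2,\qquad BC,\qquad AB .
\]
So modulo $\fm J_*+\fm^3$, every product of two generators of $\fm$ is a multiple of $A^2B^2=(AB)^2$, and hence zero. It follows that $\fm^k\subset\fm^{k-1}J_*+\fm^{k+1}$ for all $k\geq2$.

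Suppose $W-W_*\in\fm^k$. Choose $\xi=\sum f_i\xi_i$, with $f_i\in\fm^{k-1}$, such that $W-W_*\equiv\xi W_*$ modulo $\fm^{k+1}$. Then $\exp(-\xi)$ is an equivariant automorphism of $S$. Since $\xi\fm^l\subset\fm^{l+k-1}$, we have $\exp(-\xi)W-W_*\in\fm^{k+1}$. The composite of these automorphisms converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Unique}]
By Lemma \ref{Lem:Star} and Proposition \ref{Prop:Normal}, $\cA$ is Morita equivalent to some $\cE_W$. By Lemma \ref{Lem:Smooth} it is Morita equivalent to $\MF_G(W+y^2)$, and $\dim R/J\leq2$. Lemma \ref{Lem:Determinacy} gives equality, so $\dim HH_*(\cA)=m+2$. After rescaling $y$, it also identifies the last category with $\MF_G(c(W_*+y^2))$.

Finally, divide the operator of each factorisation by $\sqrt c$ and leave morphisms unchanged. This identifies the category with $\MF_G(W_*+y^2)$, up to a rescaling of the differential. The $\bZ_2$-graded cohomological categories are thus isomorphic. The isomorphism takes the cone of $\phi$ to the cone of $\phi/\sqrt c$, so it is exact once the natural isomorphism commuting it with the shift is scaled accordingly.
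\end{proof}

\section{From the base locus to the curve}\label{Sec:Quadrics}

\subsection{Vanishing cycles}
The local form of the degeneration below is a special case of a theorem of Wall \cite{Wall}. It is quick to derive directly.

\begin{Lemma}\label{Lem:Geometry}
$X$ contains a chain of spheres $L_1,\dots,L_{m+1}$ such that $\tau_{L_1}\cdots\tau_{L_m}$ has finite order in $\pi_0\Symp(X)$.
\end{Lemma}

\begin{proof}
Let $f(t)$ be monic of degree $m+2$. For a polynomial $p$, let $\rho(p)$ be the coefficient of $t^{m+1}$ in the remainder of $p$ modulo $f$. This is also the sum of the finite residues of $p/f$. View $\bP^{m+1}$ as the space of polynomials $v$ of degree at most $m+1$, up to scale, and put
\[
X_f=\{\rho(v^2)=\rho(tv^2)=0\}.
\]
If $f$ has distinct roots $\lambda_j$, the coordinates $z_j=v(\lambda_j)/\sqrt{f'(\lambda_j)}$ turn these equations into
\begin{equation}\label{Eq:Diagonal}
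\sum z_j^2=\sum\lambda_jz_j^2=0 .
\end{equation}
So $X_f$ is then smooth, and symplectomorphic to $X$ by Moser's theorem.

In general, the pairing $\rho(vv')$ is non-degenerate. Hence $v\in X_f$ is singular only if $f$ divides $(at+b)v$ for some $(a,b)\neq(0,0)$. All singular points therefore lie in the affine chart of monic $v$ of degree $m+1$. Take coordinates $(\lambda,y_1,\dots,y_n,c)$ on that chart by writing
\[
v=\frac{f(t)-f(\lambda)}{t-\lambda}+y+c,\qquad y=y_1t+\dots+y_nt^n .
\]
The function $\rho(v^2)$ is $2c$ plus terms independent of $c$, so the first equation eliminates $c$. The second can then be replaced by
\[
0=\rho\big((t-\lambda)v^2\big)=\rho\big((t-\lambda)y^2\big)-f(\lambda).
\]
The matrix $\rho((t-\lambda)t^{i+j})$ of this quadratic form in $y$ has entries $0$ for $i+j\leq n$ and $1$ for $i+j=n+1$. It is therefore invertible, and can be diagonalised locally holomorphically in $(\lambda,f)$. So $X_{t^{m+2}}$ has one singular point, and near it our family is the standard unfolding
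\[
y_1^2+\dots+y_n^2=f(\lambda)
\]
of an $A_{m+1}$-singularity. By symplectic Picard--Lefschetz theory (see \cite[Section 6c]{KS} and \cite[Section 1]{Seidel:lectures}), the vanishing cycles form a chain of spheres $L_1,\dots,L_{m+1}\subset X$. Moreover, the monodromy over polynomials with distinct roots takes the standard generators of the braid group to the twists $\tau_{L_i}$.

It follows that $(\tau_{L_1}\cdots\tau_{L_m})^{m+1}$ is the monodromy of a full twist of $m+1$ roots. Up to conjugacy, that braid is the loop
\[
\lambda_j=\frac{\eta_j}{1+\eta_j},\quad \eta_j=\tfrac13e^{is+2\pi ij/(m+1)}\quad(j\leq m+1),\qquad\lambda_{m+2}=1,
\]
for $0\leq s\leq2\pi$. Put $z_j'=z_j\sqrt{1-\lambda_j}$ for $j\leq m+1$, and $z'_{m+2}=e^{-is/2}z_{m+2}$. Then \eqref{Eq:Diagonal} is equivalent to
\[
\sum_{j\leq m+1}(z'_j)^2=\sum_{j\leq m+1}e^{-is}\eta_j\,(z'_j)^2+(z'_{m+2})^2=0,
\]
which is independent of $s$. All the square roots return to their initial values at $s=4\pi$. So the doubled loop of varieties is the orbit of one variety under a loop in $PGL_{m+2}(\bC)$. That group has finite fundamental group. Some multiple of our loop is therefore contractible among smooth intersections of two quadrics, and has trivial monodromy.
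\end{proof}

\subsection{One more sphere}
The next result is the only place where the finer grading matters.

\begin{Proposition}\label{Prop:Smooth}
Let $L_1,\dots,L_m,K$ be an $A_{m+1}$-chain in a $\bZ_{2n-2}$-graded $A_\infty$-category. If $K$ is split-generated by $L_1,\dots,L_m$, then the full subcategory $\cA$ on $L_1,\dots,L_m$ is smooth.
\end{Proposition}

\begin{proof}
Apply Lemma \ref{Lem:Star} and Proposition \ref{Prop:Normal} with $N=2n-2$. They embed the split-closed triangulated envelope of $\cA$ in some $\cM(W)$, taking $Y_j$ to $P_j$. By Lemma \ref{Lem:Smooth}, it suffices to show that $W$ is reduced. As $m$ is even, we have
\begin{equation}\label{Eq:Finer}
|uw|=n,\qquad|w^m|=1,\qquad n^2=1\neq n\qquad\text{in }\bZ_N .
\end{equation}

Represent $K$ by a minimal object $(E,\delta)$. Among the $L_i$ only $L_m$ has morphisms to $K$, so $\bigoplus_j\Hom^*(Y_j,K)$ is one-dimensional. By Lemma \ref{Lem:Rank}, $E$ has rank two, and in a suitable homogeneous basis $\delta\equiv\left(\begin{smallmatrix}0&u\\0&0\end{smallmatrix}\right)$ modulo $w$. The entries of any degree one endomorphism of $E$ therefore have degrees
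\[
\begin{pmatrix}1&|u|\\2-|u|&1\end{pmatrix}.
\]
Reducing mod $2$ shows that a power $w^k$ of degree $1$, $|u|$ or $2-|u|$ has $k\geq m$, $k\geq m-1$ or $k\geq m+1$ respectively. Moreover $|w^{m-1}|\neq|u|$ by \eqref{Eq:Finer}. So on setting $u=0$, the entries of any degree one endomorphism become divisible by the corresponding entries of
\begin{equation}\label{Eq:Orders}
\begin{pmatrix}w^m&w^m\\w^{m+1}&w^m\end{pmatrix}.
\end{equation}

Multiplication by $w^{2m}$ is a closed endomorphism of degree $2$, and $\Hom^2(K,K)=0$. Hence $w^{2m}=\delta\psi+\psi\delta$ for some $\psi$ of degree one. Take the top left entries of this equation and of $W=\delta^2$. By \eqref{Eq:Orders},
\[
w^{2m}\equiv2\delta_{11}\psi_{11},\qquad W\equiv\delta_{11}^2\qquad\text{modulo }(u,w^{2m+1}).
\]
The first congruence shows that $w^m$ occurs in $\delta_{11}$. The second then shows that $W(0,w)$ vanishes to order exactly $2m$.

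Write $W=wV$. We now know that $V(u,0)$ has order $m+1$ and $V(0,w)$ has order $2m-1$. If $W$ is not reduced, then $F^2\mid V$ for a homogeneous non-unit $F$. The orders $a$ of $F(u,0)$ and $b$ of $F(0,w)$ satisfy
\[
1\leq a\leq m/2,\qquad 1\leq b\leq m-1,\qquad|u^a|=|w^b| .
\]
Modulo $\bZ$ the last equation says that $m$ divides $a+b$, so $a+b=m$. Hence $|(uw)^a|=|w^m|$, that is, $an=1$ in $\bZ_N$. By \eqref{Eq:Finer} this gives $a\equiv n$ modulo $2n-2$, which is impossible because $1\leq a\leq m/2<n$.
\end{proof}

\subsection{The equivalence}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Take the chain of Lemma \ref{Lem:Geometry}, and let $\cA\subset\cF(X;0)$ be the full subcategory on $L_1,\dots,L_m$. By Lemma \ref{Lem:Extra} and Proposition \ref{Prop:Smooth}, $\cA$ is smooth. Its open-closed map is then injective by Theorem \ref{Thm:OC}(1), and \eqref{Eq:QH} gives $\dim HH_*(\cA)\leq m+2$.

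Theorem \ref{Thm:Unique} now applies to $\cA$. In particular $\dim HH_*(\cA)=m+2$, so the open-closed map is surjective. By Theorem \ref{Thm:OC}(2), $\cA$ split-generates $\cF(X;0)$. By Corollary \ref{Cor:Curve}, Theorem \ref{Thm:Unique} also applies to a split-generating chain in $\cF(\Sigma_g)$. Therefore
\[
D^\pi\cF(X;0)\ \simeq\ D^\pi\MF_G(u^{4g}+u^2w^2+w^{4g}+y^2)\ \simeq\ D^\pi\cF(\Sigma_g).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abouzaid} M.~Abouzaid, \emph{A geometric criterion for generating the Fukaya category}, Publ. Math. IH\'ES \textbf{112} (2010).

\bibitem{ACT} G.~Ames, L.~Cagliero and P.~Tirao, \emph{Comparison morphisms and the Hochschild cohomology ring of truncated quiver algebras}, J. Algebra \textbf{322} (2009).

\bibitem{Beauville} A.~Beauville, \emph{Quantum cohomology of complete intersections}, Mat. Fiz. Anal. Geom. \textbf{2} (1995).

\bibitem{Dyckerhoff} T.~Dyckerhoff, \emph{Compact generators in categories of matrix factorizations}, Duke Math. J. \textbf{159} (2011).

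\bibitem{Efimov} A.~Efimov, \emph{Homological mirror symmetry for curves of higher genus}, Adv. Math. \textbf{230} (2012).

\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{Ganatra} S.~Ganatra, \emph{Automatically generating Fukaya categories and computing quantum cohomology}, arXiv:1605.07702.

\bibitem{KS} M.~Khovanov and P.~Seidel, \emph{Quivers, Floer cohomology, and braid group actions}, J. Amer. Math. Soc. \textbf{15} (2002).

\bibitem{Knorrer} H.~Kn\"orrer, \emph{Cohen--Macaulay modules on hypersurface singularities I}, Invent. Math. \textbf{88} (1987).

\bibitem{LP} Y.~Lekili and T.~Perutz, \emph{Fukaya categories of the torus and Dehn surgery}, Proc. Natl. Acad. Sci. USA \textbf{108} (2011).

\bibitem{LU} Y.~Lekili and K.~Ueda, \emph{Homological mirror symmetry for Milnor fibers via moduli of $A_\infty$-structures}, J. Topol. \textbf{15} (2022).

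\bibitem{PV} A.~Polishchuk and A.~Vaintrob, \emph{Chern characters and Hirzebruch--Riemann--Roch formula for matrix factorizations}, Duke Math. J. \textbf{161} (2012).

\bibitem{Reid} M.~Reid, \emph{The complete intersection of two or more quadrics}, Ph.D. thesis, Cambridge, 1972.

\bibitem{Rickard} J.~Rickard, \emph{Derived categories and stable equivalence}, J. Pure Appl. Algebra \textbf{61} (1989).

\bibitem{Sanda} F.~Sanda, \emph{Computation of quantum cohomology from Fukaya categories}, arXiv:1712.03924.

\bibitem{Seidel:book} P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.

\bibitem{Seidel:lectures} P.~Seidel, \emph{Lectures on four-dimensional Dehn twists}, Lecture Notes in Math. \textbf{1938}, Springer, 2008.

\bibitem{Seidel:genus2} P.~Seidel, \emph{Homological mirror symmetry for the genus two curve}, J. Algebraic Geom. \textbf{20} (2011).

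\bibitem{Seidel:quartic} P.~Seidel, \emph{Homological mirror symmetry for the quartic surface}, Mem. Amer. Math. Soc. \textbf{236} (2015).

\bibitem{Sheridan} N.~Sheridan, \emph{On the Fukaya category of a Fano hypersurface in projective space}, Publ. Math. IH\'ES \textbf{124} (2016).

\bibitem{Smith} I.~Smith, \emph{Floer cohomology and pencils of quadrics}, Invent. Math. \textbf{189} (2012); arXiv:1006.1099.

\bibitem{JSmith} J.~Smith, \emph{Quantum cohomology and Fukaya summands from monotone Lagrangian tori}, arXiv:2409.07922.

\bibitem{Wall} C.~T.~C.~Wall, \emph{Singularities of nets of quadrics}, Compositio Math. \textbf{42} (1980).

\bibitem{WW} K.~Wehrheim and C.~Woodward, \emph{Exact triangle for fibered Dehn twists}, Res. Math. Sci. \textbf{3} (2016); arXiv:1503.07614.

\end{thebibliography}

\end{document}
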